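\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Isometries of the quantum circuit complexity metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zheng \cite{LiZ}, answering a question of Nielsen \cite{Nie}, have determined the isometries of the Riemannian penalty metrics that serve as smooth substitutes for quantum circuit complexity. We solve the isometry problem for circuit complexity itself, that is, for the exact gate count metric on the projective unitary group of at least four qudits with any connected interaction graph. No continuity is assumed. Besides the expected symmetries there is a large family of nonlinear gauge transformations, and the two kinds of maps generate all surjective isometries. For at least forty fully connected qudits we obtain the same description on the space of pure states, outside an explicit null set. The proofs rest on an analogue of Uhlhorn's theorem in which orthogonal lines are replaced by commuting subsystems.
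\end{abstract}

\bigskip
\noindent AMS classification: Primary: 47B49, Secondary: 81P68, 05C25, 54E40.

\bigskip
\noindent Keywords: Isometry, quantum circuit, gate count, unitary group, subsystem, Wigner's theorem.

\section{Introduction and statement of the main results}

Let $d\ge 2$ and $n\ge 3$ be integers, $V=\{1,\dots,n\}$, and $H=H_1\otimes\dots\otimes H_n$, where each factor is a copy of $\CC^d$, called a qudit. We write $G$ for the group of unitary operators on $H$ modulo scalars. For $J\subset V$ let $M_J$ be the algebra of operators that act only on the factors indexed by $J$, and let $G_J\subset G$ be the image of its unitary group. We abbreviate $\{v\}$ to $v$.

Fix a connected graph $\Gamma$ with vertex set $V$, numbered so that its leaves, if there are any, come first. A \emph{gate} is an element of $G_e$ for some edge $e$ of $\Gamma$. The group $G$ acts on itself by left multiplication, and on the set $P_1(H)$ of rank one projections, or pure states, by conjugation. We let $X$ stand for either of these two sets and write $gx$ for both actions. The \emph{circuit complexity metric} on $X$ is
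$$
c(x,y)=\min\{r\ge 0\colon\ y=a_r\cdots a_1x \mbox{ for some gates } a_1,\dots,a_r\}.
$$
By an isometry we always mean a surjective isometry of $(X,c)$. Equivalently, it is a bijection that preserves distance one in both directions.

In \cite{Nie}, Nielsen proposed to study gate counts through right-invariant Riemannian and Finsler metrics on the unitary group; see also \cite{NDGD}. He constructed several families of isometries of these metrics and raised the problem of finding all of them. Liu and Zheng \cite{LiZ} solved it for the commonly used Riemannian penalty metrics. They compute the identity component of the isotropy group and then its normalizer in the orthogonal group of the tangent space.

We treat the same problem for the metric $c$, which the smooth metrics were designed to estimate. To our knowledge its isometries have not been determined before. Since $c$ takes integer values, there is no tangent space to work in, and an isometry need not be continuous in the usual topology.

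Some isometries are evident. For an automorphism $\sigma$ of $\Gamma$ let $R_\sigma$ be the unitary operator that permutes the tensor factors accordingly, and let $C$ be coordinatewise complex conjugation on $H$. Let $U=R_\sigma$ or $U=R_\sigma C$. The \emph{standard isometries} of $G$ are the maps
$$
\theta(x)=UxW^{-1},
$$
where $W$ is an arbitrary unitary operator in the first case and an arbitrary antiunitary operator in the second. The standard isometries of $P_1(H)$ are the maps induced by the operators $U$.

There is a second family. A \emph{gauge transformation at} $v\in V$ is a bijection $\gamma\colon X\to X$ such that
\begin{equation}\label{gauge}
\gamma(x)\in G_vx \quad\mbox{and}\quad \gamma(ax)=a\gamma(x)
\end{equation}
for all $x\in X$, all edges $e$ not containing $v$, and all $a\in G_e$. We have $\gamma(G_ex)\subset G_e\gamma(x)$ for every edge $e$: use the first condition if $v\in e$, and the second one otherwise. The inverse of $\gamma$ also satisfies (\ref{gauge}), so $\gamma$ is an isometry. Our main result says that these two families account for everything.

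\begin{theorem}\label{main}
Assume that $n\ge 4$, or that $n=3$ and $d\ge 3$. A map $\phi\colon G\to G$ is an isometry if and only if
$$
\phi=\gamma_1\circ\dots\circ\gamma_n\circ\theta,
$$
where $\theta$ is a standard isometry and $\gamma_v$ is a gauge transformation at $v$, $v=1,\dots,n$.
\end{theorem}

For two qudits every bijection would be an isometry. The only case with $n\ge3$ that our proof leaves open is that of three qubits.

The gauge transformations of $G$ are easy to list. Let $\Lambda_v$ be the group generated by those $G_e$ for which $v\notin e$. Choose a representative $x_i$ in every right coset of $G_v\Lambda_v$. The gauge transformations at $v$ are exactly the maps
$$
u\lambda x_i\mapsto \pi_i(u)\lambda x_i,\qquad u\in G_v,\ \lambda\in\Lambda_v,
$$
where the $\pi_i$ are arbitrary permutations of the set $G_v$. So the answer differs sharply from the Riemannian one, where the isometries form a compact Lie group. The difference persists for smooth maps. Indeed, take a non-scalar self-adjoint $Z\in M_v$ and a smooth real function $t$ on the manifold of algebras unitarily similar to $M_v$. Then
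$$
\gamma(x)=\exp\big(i\,t(x^{-1}M_vx)Z\big)\,x
$$
is a gauge transformation and a diffeomorphism. If $t$ is a bump function, then $\gamma$ fixes an open set pointwise without being the identity.

In physics the distance $c$ is known as relative complexity, and it is studied for states as well as for unitary operators \cite{BrS}. Wigner's theorem describes the symmetries of $P_1(H)$ when states are compared by their transition probability. Our second result describes them when states are compared by complexity. For $x\in P_1(H)$ let $\rho_J(x)$ be the marginal of $x$ on $J$, that is, its partial trace over $V\setminus J$. Put
$$
\Omega_m=\{x\in P_1(H)\colon\ \rho_J(x)\mbox{ is invertible whenever } |J|\le m\}.
$$
If $2m\le n$, then none of the real-analytic functions $\det\rho_J$, $|J|\le m$, vanishes identically. Hence $\Omega_m$ is open, dense, and of full measure.

\begin{theorem}\label{states}
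Let $\Gamma$ be the complete graph, $n\ge 40$, and let $\phi$ be an isometry of $P_1(H)$. Then there are a standard isometry $\theta$ and gauge transformations $\gamma_v$ at $v$, $v=1,\dots,n$, such that
$$
\phi(x)=(\gamma_1\circ\dots\circ\gamma_n\circ\theta)(x)
$$
for every $x\in\Omega_{20}$.
\end{theorem}

Here the gauge transformations have the form $x\mapsto k(\rho_v(x))\,x$ with $k(\rho)\in G_v$: one qudit is rotated by a unitary operator that depends on its own marginal. Maps of this kind occur in Polchinski's version of nonlinear quantum mechanics \cite{Pol}. We have not optimized the numbers $20$ and $40$, and we make no claim outside $\Omega_{20}$. An isometry is in fact not determined by its restriction to this set. To see this, let $\xi_1,\dots,\xi_d$ be an orthonormal basis of $\CC^d$. For every edge $e$, the states given by the vectors $\sum_j\lambda_j\xi_j^{\otimes n}$, $|\lambda_j|=1$, lie in a single $G_e$-orbit. Therefore any permutation of these states, extended by the identity, is an isometry.

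Both theorems depend on a result in which no tensor decomposition is singled out. A \emph{subsystem} is a unital $*$-subalgebra of $B(H)$ that is isomorphic to the algebra of all $d\times d$ matrices, cf.\ \cite{Zan}. We denote the set of all subsystems by $\cS$. Uhlhorn \cite{Uhl} proved that, in dimension at least three, bijections of $P_1(H)$ preserving orthogonality in both directions are induced by unitary or antiunitary operators. The following is a multiplicative counterpart of his theorem.

\begin{theorem}\label{sub}
Let $H$ be a complex Hilbert space of dimension $ld^2$, where $d\ge2$ and $l\ge 3$ are integers. Let $\Phi,\Psi\colon\cS\to\cS$ be bijections such that for all $\cA,\cB\in\cS$,
$$
\cA\mbox{ commutes with }\cB\iff\Phi(\cA)\mbox{ commutes with }\Psi(\cB).
$$
Then there is a unitary or antiunitary operator $W$ on $H$ such that
$$
\Phi(\cA)=\Psi(\cA)=W\cA W^{-1},\qquad \cA\in\cS .
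$$
\end{theorem}

To prove Theorem \ref{main} we first recognize the sets $G_ex$ among the maximal sets of diameter one, in the spirit of Chow \cite{Cho}. We then show that an isometry acts on the subsystems $x^{-1}M_vx$, which describe the qudits in the Heisenberg picture \cite{DeH}, and apply Theorem \ref{sub}. The proof of the latter ends, as does the description of gap metric isometries in \cite{GeS}, with a reduction to orthogonality preserving maps on a Grassmann space.

\section{Preliminary results}

We write $P_k(H)$ for the set of projections of rank $k$. We will use the following theorem \cite[Theorem 1.2]{GeS}, which extends earlier results from \cite{Gy,Sem}.

\begin{theorem}[Geh\'er and \v Semrl]\label{ortho}
Let $H$ be a complex Hilbert space with $\dim H>2k$. Every bijection of $P_k(H)$ that preserves orthogonality in both directions has the form $P\mapsto WPW^{-1}$ for a unitary or antiunitary operator $W$.
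\end{theorem}

Put $L_J=\prod_{v\in J}G_v$. The following elementary facts will be used freely.
\begin{itemize}
\item $M_J\cap M_K=M_{J\cap K}$ and $G_J\cap G_K=G_{J\cap K}$.
\item We have $g^{-1}M_vg=M_v$ if and only if $g\in G_vG_{V\setminus v}$. This holds for all $v$ if and only if $g\in L_V$.
\item A product of three nontrivial elements acting on pairwise disjoint sets of qudits is not a gate.
\item Connected Lie subgroups of a Lie group generate, as an abstract group, the connected Lie subgroup whose Lie algebra is generated by theirs.
\end{itemize}

The first lemma is the well-known exact universality of two-qudit gates, see \cite{Bry}. We prove it in the form we need.

\begin{lemma}\label{gen}
Let $K_1,K_2,K_3$ be finite-dimensional Hilbert spaces with $\dim K_3\ge 2$. The unitary groups of $K_1\otimes K_3$ and $K_2\otimes K_3$ generate the unitary group of $K_1\otimes K_2\otimes K_3$. Consequently, if $|J|\ge2$ and $J$ spans a connected subgraph of $\Gamma$, then $G_J$ is generated by the groups $G_e$, where $e$ runs over the edges contained in $J$.
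\end{lemma}

\begin{proof}
The complexified Lie algebra of the generated group contains
$$
[A\otimes I\otimes S,\ I\otimes B\otimes T]=A\otimes B\otimes[S,T],
$$
and hence every $A\otimes B\otimes S$ with $S$ traceless. For a nonzero traceless self-adjoint $S$ it then contains
$$
[A_1\otimes B\otimes S,\ A_2\otimes I\otimes S]=[A_1,A_2]\otimes B\otimes S^2 ,
$$
and hence every $A\otimes B\otimes I$ with $A$ traceless. As it also contains $I\otimes B\otimes I$, it consists of all operators. The last assertion follows by adding one vertex at a time.
\end{proof}

The next lemma will prevent an isometry from relabelling the qudits differently at different points. The functions in its proof are analogous to Gleason's frame functions \cite{Gle}.

\begin{lemma}\label{frame}
Let $T\subset V$ have three elements, and let a permutation $\sigma_g$ of $V$ be given for every $g\in G_T$. Assume that $\sigma_{ag}$ and $\sigma_g$ agree outside $e$ whenever $e\subset T$, $|e|=2$, and $a\in G_e$. Then $\sigma_g$ does not depend on $g$.
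\end{lemma}

\begin{proof}
Let $T=\{1,2,3\}$. By Lemma \ref{gen} the set $\sigma_g(T)$ does not depend on $g$. Fix an element $z$ of this set. For $t\in T$ put $f_t(g)=1$ if $\sigma_g(t)=z$, and $f_t(g)=0$ otherwise. Then $f_1+f_2+f_3=1$, and $f_t$ is invariant under left multiplication by $G_{T\setminus t}$. By symmetry it suffices to prove that $f=f_1$ is constant.

Index the standard basis vectors of $(\CC^d)^{\otimes3}$ as $\xi_{j,k,m}$, with $j,k,m$ residues modulo $d$, and let $\zeta=e^{2\pi i/d}$. Define $a\in G_{\{1,2\}}$, $b\in G_{\{1,3\}}$ and $w\in G_{\{2,3\}}$ by
$$
a\,\xi_{j,k,m}=\zeta^{jk}\xi_{j,k,m},\qquad b\,\xi_{j,k,m}=\zeta^{jm}\xi_{j,k,m},\qquad w\,\xi_{j,k,m}=\xi_{j,k,k+m}.
$$
Then $ab=ba$, $w^{-1}aw=a$, and $w^{-1}bw=ab$. Since $f_2$ is invariant under $b$ and $f_3$ is invariant under $a$, we have
\begin{equation}\label{square}
f(abg)-f(ag)-f(bg)+f(g)=0,\qquad g\in G_T.
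\end{equation}
Replace $g$ by $wg$ and use the invariance of $f$ under $w^{-1}$. This gives
$$
f(a^2bg)-f(ag)-f(abg)+f(g)=0 .
$$
Subtracting (\ref{square}) with $ag$ in place of $g$, we arrive at
$$
f(a^2g)-2f(ag)+f(g)=0 .
$$
Thus $r\mapsto f(a^rg)$ is a bounded arithmetic progression, and so $f$ is invariant under $a$.

The function $f$ is invariant under $G_2$, and also under $G_1$ because $f=1-f_2-f_3$. Hence it is invariant under the group generated by $L=L_{\{1,2\}}$ and $aLa^{-1}$. Conjugation by $a$ sends $S\otimes I$ to $S\otimes D$, where $S$ is the cyclic shift and $D={\rm diag}(\zeta^k)$. So the Lie algebra of this group strictly contains that of $L$. The orthogonal complement of the latter in $\mathfrak{su}(d^2)$ is the irreducible $L$-module $\mathfrak{su}(d)\otimes\mathfrak{su}(d)$. Therefore the group is $G_{\{1,2\}}$. Being invariant under $G_{\{2,3\}}$ as well, $f$ is constant by Lemma \ref{gen}.
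\end{proof}

In the following three lemmas $H$, $\Phi$ and $\Psi$ are as in Theorem \ref{sub}. Note that the pairs $(\Psi,\Phi)$ and $(\Phi^{-1},\Psi^{-1})$ satisfy the same hypothesis. The word algebra will mean a unital $*$-subalgebra of $B(H)$. We write $\cC'$ for the commutant of $\cC$, and use $\vee$ for the generated algebra. We call $\cC$ \emph{admissible} if both $\cC$ and $\cC'$ contain a subsystem.

\begin{lemma}\label{extend}
The maps $\Phi$ and $\Psi$ extend to order automorphisms of the set of admissible algebras, and $\Phi(\cC)'=\Psi(\cC')$ for every admissible $\cC$.
\end{lemma}

\begin{proof}
An algebra that contains a subsystem is generated by the subsystems it contains. Indeed, it can be written as $B(\CC^d)\otimes\cD$. For a unitary $D\in\cD$, conjugating $B(\CC^d)\otimes I$ by $E_{11}\otimes D+(I-E_{11})\otimes I$ gives a subsystem containing $E_{12}\otimes D$. These operators and $B(\CC^d)\otimes I$ generate the whole algebra.

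For an admissible $\cC$ let $\Phi(\cC)$ be the algebra generated by all $\Phi(\cA)$ with $\cA\in\cS$, $\cA\subset\cC$. Define $\Psi(\cC)$ in the same way. By the first paragraph and the hypothesis, for $\cB\in\cS$ we have
$$
\cB\subset\cC'\iff\Psi(\cB)\subset\Phi(\cC)' .
$$
Hence $\Phi(\cC)$ is admissible and $\Phi(\cC)'=\Psi(\cC')$. Interchanging $\Phi$ with $\Psi$ and $\cC$ with $\cC'$, we see that a subsystem $\cA$ lies in $\cC$ if and only if $\Phi(\cA)\subset\Psi(\cC')'=\Phi(\cC)$. So the extensions of $\Phi$ and $\Phi^{-1}$ are mutually inverse, and both preserve inclusion. The same applies to $\Psi$.
\end{proof}

Set $\cP=P_{d^2}(H)$. We now recover these projections from the order structure. The device of encoding a projection by a two-dimensional algebra is familiar from \cite{DoH,HaN}.

\begin{lemma}\label{alpha}
For $\cA\in\cS$ and $P\in\cP\cap\cA'$ there are unique projections $\alpha(\cA,P)\in\cP\cap\Phi(\cA)'$ and $\beta(\cA,P)\in\cP\cap\Psi(\cA)'$ such that
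$$
\Phi(\cA\vee P)=\Phi(\cA)\vee\alpha(\cA,P),\qquad \Psi(\cA\vee P)=\Psi(\cA)\vee\beta(\cA,P).
$$
If $\cA,\cB\in\cS$ commute, then the maps $\alpha(\cA,\cdot)$ and $\beta(\cB,\cdot)$ coincide on $\cP\cap\cA'\cap\cB'$ and preserve orthogonality on this set.
\end{lemma}

\begin{proof}
Let $\cA$ and $\cB$ be commuting subsystems. The algebras $\cZ=\cA'\cap\cB'$ and $\widetilde\cZ=\Phi(\cA)'\cap\Psi(\cB)'$ are isomorphic to $B(\CC^l)$. Their minimal projections are exactly their elements that belong to $\cP$. The algebras between $\cA$ and $\cB'$ are admissible, and they correspond bijectively to the subalgebras $\cD\subset\cZ$ by $\cD\mapsto\cA\vee\cD$. By Lemma \ref{extend} there is an order isomorphism $\lambda$ from the subalgebras of $\cZ$ onto those of $\widetilde\cZ$ such that
$$
\Phi(\cA\vee\cD)=\Phi(\cA)\vee\lambda(\cD).
$$
An algebra is commutative if and only if it has finitely many subalgebras. In that case their number is the number of partitions of a set with $\dim\cD$ elements. Thus $\lambda$ preserves commutativity in both directions, as well as the dimension of commutative algebras.

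A two-dimensional subalgebra $\cD\subset\cZ$ contains a minimal projection of $\cZ$ if and only if there is no two-dimensional $\cD_1\subset\cZ$ for which $\cD\vee\cD_1$ is commutative of dimension four. Since $l\ge3$, it contains at most one minimal projection. Consequently $\lambda$ induces a bijection $P\mapsto\widetilde P$ of $\cP\cap\cZ$ onto $\cP\cap\widetilde\cZ$ that preserves commutativity in both directions. Distinct minimal projections commute exactly when they are orthogonal, so orthogonality is preserved too.

The projection $\widetilde P$ is the only central projection of rank $d^2$ in $\Phi(\cA\vee P)$. Moreover, every $P\in\cP\cap\cA'$ commutes with some subsystem $\cB\subset\cA'$, because we can write
\begin{equation}\label{coord}
H=\CC^d\otimes\CC^d\otimes\CC^l,\qquad \cA=B(\CC^d)\otimes I\otimes I,\qquad P=I\otimes I\otimes E_{11}.
\end{equation}
This proves the existence and uniqueness of $\alpha(\cA,P)=\widetilde P$. The map $\beta$ is obtained in the same way.

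Finally, let $P,Q\in\cP\cap\cZ$. They commute if and only if $\cA\vee Q$ commutes with $\cB\vee P$. By Lemma \ref{extend} this is equivalent to the commutativity of $\alpha(\cA,Q)$ and $\beta(\cB,P)$. Hence $\beta(\cB,P)$ and $\alpha(\cA,P)$ are minimal projections of $\widetilde\cZ$ that commute with the same minimal projections. As $l\ge3$, they are equal.
\end{proof}

\begin{lemma}\label{indep}
The projection $\alpha(\cA,P)$ does not depend on $\cA$.
\end{lemma}

\begin{proof}
We use the representation (\ref{coord}) and put $\cB=I\otimes B(\CC^d)\otimes I$. For a unitary operator $U$ commuting with $P$ set
$$
h(U)=\alpha(U\cA U^*,P)=\beta(U\cB U^*,P).
$$
Then $h(UU_1)=h(U)$ whenever the unitary $U_1$ commutes with $P$ and with one of $\cA$, $\cB$. Lemma \ref{gen}, applied to ${\rm Ker}\,P=\CC^d\otimes\CC^d\otimes\CC^{l-1}$, yields
\begin{equation}\label{outside}
\alpha(U\cA U^*,P)=\alpha(\cA,P)\quad\mbox{if $U$ is the identity on }{\rm Im}\,P .
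\end{equation}

Suppose next that $U$ is the identity on ${\rm Ker}\,P$. The projections $P_j=I\otimes I\otimes E_{jj}$ commute with $\cA$, $\cB$ and $U$. By Lemma \ref{alpha} and a comparison of ranks,
$$
\sum_{j=1}^l\alpha(U\cA U^*,P_j)=I=\sum_{j=1}^l\alpha(\cA,P_j).
$$
The terms with $j\ge2$ agree by (\ref{outside}) applied to $P_j$. Hence the terms with $j=1$ agree as well.

Unital $*$-representations of $B(\CC^d)$ on the same space are unitarily equivalent. So any two subsystems commuting with $P$ are conjugate by a unitary operator that commutes with $P$. Such an operator is a product of two operators of the kinds just considered, and the proof is complete.
\end{proof}

We return to circuits. The orbits $G_ex\subset X$, where $e$ is an edge, will be called \emph{blocks}. A block is \emph{maximal} if no other block contains it. A \emph{clique} is a subset of $X$ of diameter at most one.

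\begin{lemma}\label{blocks}
Every isometry of $X$ permutes the maximal blocks.
\end{lemma}

\begin{proof}
Each block is the zero set of a real-analytic function on $X$. For $X=G$ this holds because $y\in G_ex$ means that $yx^{-1}$ commutes with $M_{V\setminus e}$. For $X=P_1(H)$ it follows from the uniqueness of purifications:
\begin{equation}\label{purif}
y\in G_Jx\iff\rho_{V\setminus J}(y)=\rho_{V\setminus J}(x).
\end{equation}
The closed unit ball about $y$ is the union of the finitely many blocks through $y$, so it is also such a zero set. A maximal clique is an intersection of closed unit balls.

Suppose that a block $G_ex$ is covered by finitely many sets, each of which is a block or a maximal clique. The preimage of one of them under $a\mapsto ax$ has an interior point in $G_e$. Since $G_e$ is connected, analyticity shows that this set contains $G_ex$.

In particular, if a maximal block lies in the closed unit ball about $y$, then it equals one of the blocks through $y$. Thus maximal blocks are maximal cliques. By the previous paragraph, none of them is covered by finitely many other maximal cliques. On the other hand, a maximal clique that is not a block is covered by the finitely many maximal blocks through any one of its points. We have thereby characterized maximal blocks in terms of the metric.
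\end{proof}

\begin{lemma}\label{type}
For every isometry $\phi$ of $G$ there is an automorphism $\sigma$ of $\Gamma$ such that $\phi(G_ex)=G_{\sigma(e)}\phi(x)$ for all edges $e$ and all $x\in G$.
\end{lemma}

\begin{proof}
All blocks of $G$ are maximal. So for each $x$ there is a permutation $\sigma_x$ of the edges such that $\phi(G_ex)=G_{\sigma_x(e)}\phi(x)$. Call a vertex \emph{inner} if it is not a leaf. The intersections of two distinct blocks through $x$, other than $\{x\}$, are exactly the sets $G_vx$ with $v$ inner. Hence $\sigma_x$ also permutes the inner vertices, by the rule $\phi(G_vx)=G_{\sigma_x(v)}\phi(x)$, and it preserves incidence. Leaves correspond to edges with just one inner vertex. We may therefore regard $\sigma_x$ as an automorphism of $\Gamma$.

Let $y=ax$ with $1\ne a\in G_e$, and write $\phi(y)=a'\phi(x)$. Then $\sigma_x(e)=\sigma_y(e)$, and $a'$ is a nontrivial gate on this edge. We claim that $\sigma_x(v)=\sigma_y(v)$ for every $v\notin e$. Take $1\ne u\in G_v$ and write
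$$
\phi(ux)=u'\phi(x),\qquad \phi(uy)=u''\phi(y).
$$
Since $uy=a(ux)$, we have
\begin{equation}\label{four}
u''a'(u')^{-1}\in G_{\sigma_{ux}(e)} .
\end{equation}
If $v$ is inner, then $u'\in G_{\sigma_x(v)}$ and $u''\in G_{\sigma_y(v)}$ are nontrivial, and neither of these vertices lies in $\sigma_x(e)$. The product in (\ref{four}) can be a gate only if the two vertices coincide.

Let now $v$ be a leaf, $f=\{v,w\}$ its edge, and $v'=\sigma_x(v)$. The vertex $w$ is inner, so $u'\in G_{\sigma_x(f)}\setminus G_{\sigma_x(w)}$. In particular $u'\notin G_{V\setminus v'}$. The only edge containing $v'$ is $\sigma_x(f)=\sigma_{ux}(f)$. Hence $v'$ lies neither in $\sigma_x(e)$ nor in $\sigma_{ux}(e)$, and (\ref{four}) gives $u''\notin G_{V\setminus v'}$. But $u''\in G_{\sigma_y(f)}$. Therefore $v'\in\sigma_y(f)$, and so $\sigma_y(v)=v'$. This proves the claim.

If $\sigma_x\ne\sigma_y$, then $\sigma_x^{-1}\sigma_y$ is an automorphism of $\Gamma$ that just transposes the two vertices of $e$. Some third vertex is adjacent to one of them, and hence to both. Thus $e$ lies in a triangle $T$. Lemma \ref{frame}, applied to $g\mapsto\sigma_{gx}$, $g\in G_T$, gives a contradiction. So $\sigma_x=\sigma_y$. As gates generate $G$, the automorphism $\sigma_x$ does not depend on $x$.
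\end{proof}

In the next three lemmas $X=P_1(H)$, the graph $\Gamma$ is complete, $n\ge40$, and $\Omega=\Omega_{20}$. By the Schmidt decomposition, $g\in G_J$ fixes $x$ if and only if it acts as a scalar on the image of $\rho_J(x)$. In particular, $g\mapsto gx$ is injective on $G_J$ when $\rho_J(x)$ is invertible. We also note that
$$
x\in\Omega_m,\ g\in G_J\quad\Longrightarrow\quad gx\in\Omega_{m-|J|},
$$
because $\rho_{J\cup K}(gx)$ is unitarily similar to $\rho_{J\cup K}(x)$ for every $K$.

\begin{lemma}\label{path}
Let $|J|\ge2$, $g\in G_J$, and $x,gx\in\Omega$. Then $g=a_r\cdots a_1$ for some gates $a_j\in G_J$ such that $a_j\cdots a_1x\in\Omega$ for every $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{gen} and Baire's theorem, some finite product of groups $G_e$, $e\subset J$, has an interior point in $G_J$. Finitely many of its translates cover $G_J$. Hence there are edges $e_1,\dots,e_s\subset J$ for which the multiplication map
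$$
\mu\colon G_{e_s}\times\dots\times G_{e_1}\to G_J
$$
is surjective. Consider the regular points $(a_s,\dots,a_1)$ of $\mu$ such that $a_j\cdots a_1x\in\Omega$ for all $j$. Regular points exist by Sard's theorem, and the other conditions hold at $(1,\dots,1)$. By analyticity the points under consideration form a dense open set. Its image $O_x$ is open and dense in $G_J$.

Choose $h\in O_x\cap O_{gx}\,g$. We go from $x$ to $hx$ by a factorization of $h$ that stays in $\Omega$, and then from $hx$ to $gx$ by reversing such a factorization of $hg^{-1}$.
\end{proof}

\begin{lemma}\label{stype}
For every isometry $\phi$ of $P_1(H)$ there is a permutation $\sigma$ of $V$ such that
$$
\phi(G_Jy)=G_{\sigma(J)}\phi(y)
$$
whenever $y\in G_Kx$, $x\in\Omega$, $J\subset K$, and $2\le|J|\le|K|\le10$.
\end{lemma}

\begin{proof}
Let $x\in\Omega_4$. Then $G_ex\cap G_fx=G_{e\cap f}x$ for all edges $e,f$. So the $\binom n2$ blocks through $x$ are distinct and maximal. By Lemma \ref{blocks} the same is true at $\phi(x)$, and $\phi(G_ex)=G_{\sigma_x(e)}\phi(x)$ for a unique permutation $\sigma_x$ of the edges. No group $G_v$ fixes a state, and therefore $\sigma_x^{-1}$ maps intersecting edges to intersecting edges. By finiteness so does $\sigma_x$. The maximal families of more than three pairwise intersecting edges are the stars of the vertices. Hence $\sigma_x$ comes from a permutation of $V$, which we denote by the same symbol.

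Let $x\in\Omega_6$ and $y=ax$, where $1\ne a\in G_e$. Then $y\in\Omega_4$, $\sigma_x(e)=\sigma_y(e)$, and $\phi(y)=a'\phi(x)$ with $a'\in G_{\sigma_x(e)}$. Take $v'\notin\sigma_x(e)$ and $u'\in G_{v'}$ with $u'\phi(x)\ne\phi(x)$. As $u'$ commutes with $a'$, we also have $u'\phi(y)\ne\phi(y)$, and the states $u'\phi(x)$, $u'\phi(y)$ lie in one block. Using two edges that meet at $v'$, we see that
$$
\phi^{-1}(u'\phi(x))=u_1x,\qquad \phi^{-1}(u'\phi(y))=u_2y
$$
for nontrivial $u_1\in G_{\sigma_x^{-1}(v')}$ and $u_2\in G_{\sigma_y^{-1}(v')}$. Thus $u_2ax=bu_1x$ for a gate $b$. At most six qudits are involved, so $u_2au_1^{-1}=b$. This forces $\sigma_x^{-1}(v')=\sigma_y^{-1}(v')$. We have shown that $\sigma_x$ and $\sigma_y$ agree outside $e$.

If $x\in\Omega_9$ and $|T|=3$, then $G_Tx\subset\Omega_6$. By Lemma \ref{frame} we get $\sigma_{ax}=\sigma_x$ for all $x\in\Omega_9$ and all gates $a$. Lemma \ref{path} now shows that $\sigma_x$ equals a fixed permutation $\sigma$ on $\Omega$. For $x\in\Omega$ and $|K|\le10$ the orbit $G_Kx$ lies in $\Omega_9$, so $\sigma_y=\sigma$ on this orbit too. The assertion follows because $G_J$ is generated by the groups $G_e$, $e\subset J$.
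\end{proof}

\begin{lemma}\label{free}
Every isometry of $P_1(H)$ maps $\Omega$ into $\Omega_4$.
\end{lemma}

\begin{proof}
After composing the isometry $\phi$ with a standard one we may assume that $\sigma$ in Lemma \ref{stype} is the identity. Suppose that $x\in\Omega$ and that $\rho_J(\phi(x))$ is singular for some $J$ with $|J|\le4$. Choose disjoint five-element sets $A,B$ such that $K=A\cup B$ contains $J$. The kernel of $\rho_K(\phi(x))$ has dimension at least $d^6$.

Take orthonormal vectors $\xi,\xi'$ in $\bigotimes_{v\in A}H_v$ and $\eta,\eta'$ in $\bigotimes_{v\in B}H_v$. Let $a\in G_A$ and $b\in G_B$ be given by the reflections in the hyperplanes $\xi^\perp$ and $\eta^\perp$. The space $F$ of fixed vectors of their tensor product has codimension $2(d^5-1)<d^6$. Hence there is $z\in G_K\phi(x)$ such that the image of $\rho_K(z)$ is contained in $F$ and contains $\xi\otimes\eta+\xi'\otimes\eta'$. Then $az=bz\ne z$, and so $G_Az\cap G_Bz\ne\{z\}$.

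By Lemma \ref{stype} we have $z=\phi(y)$ with $y\in G_Kx$, and $G_Ay\cap G_By\ne\{y\}$. This is impossible, since $\rho_K(y)$ is invertible.
\end{proof}

We call an operator \emph{local} if it is a tensor product of unitary operators on single qudits, or a tensor product of antiunitary ones. Local operators will be considered up to scalar factors.

\begin{lemma}\label{unique}
Let $S$ and $T$ be local operators on the two qudits of an edge $e$. If $L_eSgS^{-1}=L_eTgT^{-1}$ for all $g\in G_e$, then $S=T$.
\end{lemma}

\begin{proof}
Local operators normalize $L_e$, so we may assume that $S=I$. Let $\mathfrak l$ be the Lie algebra of $L_e$ and $\mathfrak p$ its orthogonal complement in $\mathfrak{su}(d^2)$. Differentiation gives $TYT^{-1}-Y\in\mathfrak l$ for all $Y\in\mathfrak{su}(d^2)$. Conjugation by $T$ preserves $\mathfrak p$, and hence fixes it pointwise. The subalgebra generated by $\mathfrak p$ is a nonzero ideal. Therefore $TYT^{-1}=Y$ for all $Y\in\mathfrak{su}(d^2)$. An antiunitary $T$ would change the signs of the eigenvalues of $Y$, which is impossible when the spectrum of $Y$ is not symmetric. So $T$ is unitary, and then it is a scalar.
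\end{proof}

\section{Proofs of the main results}

We begin with the theorem on subsystems.

\begin{proof}[Proof of Theorem \ref{sub}]
Every $P\in\cP$ commutes with some subsystem. By Lemmas \ref{alpha} and \ref{indep} there is a map $\omega\colon\cP\to\cP$ such that
$$
\alpha(\cA,P)=\beta(\cA,P)=\omega(P)
$$
whenever $\cA\in\cS$ commutes with $P$. The map obtained in the same way from $(\Phi^{-1},\Psi^{-1})$ is inverse to $\omega$.

Two orthogonal elements of $\cP$ can be written as $I\otimes I\otimes E_{11}$ and $I\otimes I\otimes E_{22}$ in a suitable decomposition $H=\CC^d\otimes\CC^d\otimes\CC^l$. By Lemma \ref{alpha}, both $\omega$ and $\omega^{-1}$ preserve orthogonality. Since $\dim H>2d^2$, Theorem \ref{ortho} provides a unitary or antiunitary $W$ with $\omega(P)=WPW^{-1}$.

For $\cA\in\cS$ the bijection $\omega$ maps $\cP\cap\cA'$ onto $\cP\cap\Phi(\cA)'$. These sets generate $\cA'$ and $\Phi(\cA)'$, because the projections of rank $d$ generate $B(\CC^{ld})$. Hence $\Phi(\cA)'=W\cA'W^{-1}$, and so $\Phi(\cA)=W\cA W^{-1}$. The same argument applies to $\Psi$.
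\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We saw in the introduction that all maps of the stated form are isometries. Let $\phi$ be an arbitrary isometry. The standard isometries form a group, so we are free to compose $\phi$ with them on the right. By Lemma \ref{type} we may assume that
\begin{equation}\label{normal}
\phi(G_ex)=G_e\phi(x)
\end{equation}
for all edges $e$ and all $x$. By Lemma \ref{gen} we then have $\phi(G_Jx)=G_J\phi(x)$ whenever $|J|\ge2$ and $J$ spans a connected subgraph. Put
$$
\cA_v(x)=x^{-1}M_vx\in\cS .
$$

Let $v$ be a non-cut vertex, that is, one whose removal leaves $\Gamma$ connected. We first show that
\begin{equation}\label{descend}
\cA_v(x)=\cA_v(y)\iff\cA_v(\phi(x))=\cA_v(\phi(y)).
\end{equation}
The left-hand side means that $y\in G_{V\setminus v}G_vx$. We know that $\phi$ preserves the right cosets of $G_{V\setminus v}$, and $\phi^{-1}$ also satisfies (\ref{normal}). So it is enough to prove that $\cA_v(\phi(ux))=\cA_v(\phi(x))$ for $u\in G_v$. If $v$ is not a leaf, this follows by applying (\ref{normal}) to two edges at $v$.

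Suppose that $v$ is a leaf with edge $f=\{v,w\}$, and let $e=\{w,z\}$ be another edge at $w$. Write $\phi(ux)=a\phi(x)$ with $a\in G_f$. Let $s\in G_e$ be the swap of the qudits $w$ and $z$, and choose $b\in G_e$ with $\phi(bx)=s\phi(x)$. As $ub=bu$, the point $\phi(ubx)$ belongs both to $G_ea\phi(x)$ and to $G_fs\phi(x)$. Hence $b_1a=a_1s$ for some $b_1\in G_e$ and $a_1\in G_f$. It follows that
$$
a^{-1}M_va=(b_1a)^{-1}M_v(b_1a)=s^{-1}a_1^{-1}M_va_1s\subset M_{\{v,z\}} .
$$
This algebra is also contained in $M_{\{v,w\}}$, so it equals $M_v$. This completes the proof of (\ref{descend}).

Every subsystem has the form $\cA_v(x)$. Thus for each non-cut vertex $v$ the formula
$$
\Phi_v(\cA_v(x))=\cA_v(\phi(x))
$$
defines a bijection of $\cS$. There are at least two non-cut vertices, for instance the leaves of a spanning tree. Let $v\ne w$ be two of them. Subsystems $\cA$ and $\cB$ commute if and only if $\cA=\cA_v(x)$ and $\cB=\cA_w(x)$ for some $x$. So the pair $(\Phi_v,\Phi_w)$ satisfies the hypothesis of Theorem \ref{sub} with $l=d^{n-2}\ge3$. Consequently all the maps $\Phi_v$ coincide and are induced by a unitary or antiunitary operator $W$. The standard isometry $x\mapsto xW^{-1}$, respectively $x\mapsto CxW^{-1}$, satisfies (\ref{normal}) and induces the same map on $\cS$. After composing with its inverse we have
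\begin{equation}\label{fixed}
\cA_v(\phi(x))=\cA_v(x),\qquad x\in G,
\end{equation}
for every non-cut vertex $v$.

Let now $v$ be a cut vertex and $J$ the vertex set of a component of $\Gamma\setminus v$. A vertex $w\in J$ at the largest distance from $v$ is a non-cut vertex of $\Gamma$. If $|J|\ge2$, then $x^{-1}M_Jx$ is generated by the subsystems $\cA_w(y)$, $y\in G_Jx$, and $\phi(G_Jx)=G_J\phi(x)$. Therefore
$$
\phi(x)^{-1}M_J\phi(x)=x^{-1}M_Jx .
$$
For $J=\{w\}$ this equality is already known. The algebra $M_v$ is the commutant of the union of the algebras $M_J$ over all components. Hence (\ref{fixed}) holds for every vertex.

It follows that
\begin{equation}\label{vertical}
\phi(x)=k_1(x)\cdots k_n(x)\,x,\qquad k_v(x)\in G_v .
\end{equation}
If $e$ is an edge, $a\in G_e$, and $v\notin e$, then the condition $\phi(ax)\phi(x)^{-1}\in G_e$ gives
\begin{equation}\label{invar}
k_v(ax)=k_v(x).
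\end{equation}
In particular, $k_v$ is invariant under $G_w$ for $w\ne v$, except possibly when $w$ is a leaf adjacent to $v$. The inverse of $\phi$ also has the form (\ref{vertical}). Its components $\tilde k_v$ satisfy (\ref{invar}), and $\tilde k_v(\phi(x))=k_v(x)^{-1}$.

We remove the factors in (\ref{vertical}) one at a time. Assume that $k_w\equiv1$, and hence $\tilde k_w\equiv1$, for all $w<v$. Put
$$
\gamma_v(x)=k_v(x)x,\qquad \tilde\gamma_v(x)=\tilde k_v(x)x .
$$
The leaves come first in our numbering, and no two of them are adjacent. So no $w>v$ is a leaf adjacent to $v$. Since $\phi(x)\in\big(\prod_{w>v}G_w\big)\gamma_v(x)$, we get
$$
\tilde k_v(\gamma_v(x))=\tilde k_v(\phi(x))=k_v(x)^{-1}.
$$
Thus $\tilde\gamma_v\circ\gamma_v$ is the identity, and by symmetry so is $\gamma_v\circ\tilde\gamma_v$. In view of (\ref{invar}), $\gamma_v$ is a gauge transformation at $v$. The isometry $\gamma_v^{-1}\circ\phi$ satisfies (\ref{normal}) and (\ref{vertical}), and its first $v$ components are trivial. After $n$ steps we obtain $\phi=\gamma_1\circ\dots\circ\gamma_n$.
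\end{proof}

\begin{proof}[Proof of Theorem \ref{states}]
Standard isometries preserve $\Omega=\Omega_{20}$. We may therefore assume that the permutation in Lemma \ref{stype} is the identity.

Let $x\in\Omega$ and $|J|=4$. By Lemmas \ref{stype} and \ref{free}, the formula
$$
\phi(gx)=\phi_{x,J}(g)\,\phi(x),\qquad g\in G_J,
$$
defines a bijection $\phi_{x,J}$ of $G_J$. It fixes $1$ and satisfies (\ref{normal}) for all edges $e\subset J$. Apply Theorem \ref{main} to the four qudits in $J$. By (\ref{normal}) the standard isometry in that theorem involves no permutation. So $\phi_{x,J}(g)\in L_JUgT^{-1}$, where $U$ is $I$ or $C$, and $T$ is unitary or antiunitary accordingly. Taking $g=1$ we find that $T\in L_JU$. Hence $T$ is local and
\begin{equation}\label{local}
\phi_{x,J}(g)\in L_J\,TgT^{-1},\qquad g\in G_J .
\end{equation}

The restriction of $\phi_{x,J}$ to $G_e$ is the same for all $J\supset e$. By Lemma \ref{unique} it determines the two tensor factors of $T$ indexed by $e$, including whether they are unitary or antiunitary. Any two edges lie in a common set $J$. Consequently there is a unique local operator $T_x$ on $H$ such that (\ref{local}) holds with $T=T_x$ for all $J$.

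Let $y=ax\in\Omega$, where $a\in G_e$. For $J\supset e$ we have $\phi_{x,J}(a)=kT_xaT_x^{-1}$, with $k\in L_e$ independent of $J$. Then for $g\in G_J$,
$$
\phi_{y,J}(g)=\phi_{x,J}(ga)\,\phi_{x,J}(a)^{-1}\in L_J\,(kT_x)g(kT_x)^{-1}.
$$
Every edge lies in such a set $J$, so Lemma \ref{unique} gives
\begin{equation}\label{step}
T_y=kT_x,\qquad k\in L_e .
\end{equation}
Put $\chi(x)=T_x^{-1}\phi(x)$ for $x\in\Omega$. From (\ref{step}) and $\phi(y)=kT_xaT_x^{-1}\phi(x)$ we get $\chi(ax)=a\chi(x)$. By Lemma \ref{path} we have $\chi(gx)=g\chi(x)$ whenever $g\in G$ and $x,gx\in\Omega$. In particular $\chi(x)$ is fixed by the stabilizer of $x$ in $G$. The only state with this property is $x$, and therefore
$$
\phi(x)=T_xx,\qquad x\in\Omega .
$$

By (\ref{step}) and Lemma \ref{path}, the operators $T_x$ are either all unitary or all antiunitary. Suppose that $x,y\in\Omega$ and $\rho_v(x)=\rho_v(y)$. Then $y\in G_{V\setminus v}x$ by (\ref{purif}). Lemma \ref{path} with $J=V\setminus v$, together with (\ref{step}), shows that $T_x$ and $T_y$ have the same factor at $v$. After replacing $\phi$ by $x\mapsto\phi(Cx)$ in the antiunitary case, we arrive at
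\begin{equation}\label{final}
\phi(x)=k_1(\rho_1(x))\cdots k_n(\rho_n(x))\,x,\qquad x\in\Omega,
\end{equation}
where $k_v$ takes values in $G_v$. The function $k_v$ is defined at every invertible density matrix $\rho$. Indeed, applying $\rho^{1/2}\rho_v(x)^{-1/2}$ to the $v$-th qudit of a state $x\in\Omega$ produces a state with marginal $\rho$ and does not change the rank of any marginal.

Put $\tau_v(\rho)=k_v(\rho)\rho\,k_v(\rho)^{-1}$. By (\ref{final}) we have $\phi(\Omega)\subset\Omega$ and $\rho_v(\phi(x))=\tau_v(\rho_v(x))$ on $\Omega$. In particular, the permutation that Lemma \ref{stype} attaches to $\phi^{-1}$ is also the identity. The above argument, applied to $\phi^{-1}$, shows that $\phi^{-1}(\Omega)\subset\Omega$ and that $\rho_v(\phi^{-1}(y))$ is a function of $\rho_v(y)$ for $y\in\Omega$. This function is inverse to $\tau_v$. Thus $\tau_v$ is a bijection of the set of invertible density matrices.

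Define $\gamma_v(x)=k_v(\rho_v(x))\,x$ if $\rho_v(x)$ is invertible, and $\gamma_v(x)=x$ otherwise. For invertible $\rho$, the map $\gamma_v$ sends the states with $v$-th marginal $\rho$ bijectively onto those with $v$-th marginal $\tau_v(\rho)$. Hence $\gamma_v$ is a bijection of $P_1(H)$, and it satisfies (\ref{gauge}). It does not change the marginals on the other qudits. So (\ref{final}) says that $\phi=\gamma_1\circ\dots\circ\gamma_n$ on $\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BrS}
A.R. Brown and L. Susskind,
Second law of quantum complexity,
{\em Phys. Rev. D} {\bf 97} (2018), 086015.

\bibitem{Bry}
J.-L. Brylinski and R. Brylinski,
Universal quantum gates,
in: {\em Mathematics of Quantum Computation}, Chapman \& Hall/CRC, 2002, 101--116.

\bibitem{Cho}
W.-L. Chow,
On the geometry of algebraic homogeneous spaces,
{\em Ann. of Math.} {\bf 50} (1949), 32--67.

\bibitem{DeH}
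D. Deutsch and P. Hayden,
Information flow in entangled quantum systems,
{\em Proc. R. Soc. Lond. A} {\bf 456} (2000), 1759--1774.

\bibitem{DoH}
A. D\"oring and J. Harding,
Abelian subalgebras and the Jordan structure of a von Neumann algebra,
arXiv:1009.4945.

\bibitem{GeS}
G.P. Geh\'er and P. \v Semrl,
Isometries of Grassmann spaces,
{\em J. Funct. Anal.} {\bf 270} (2016), 1585--1601.

\bibitem{Gle}
A.M. Gleason,
Measures on the closed subspaces of a Hilbert space,
{\em J. Math. Mech.} {\bf 6} (1957), 885--893.

\bibitem{Gy}
M. Gy\H{o}ry,
Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving orthogonality,
{\em Publ. Math. Debrecen} {\bf 65} (2004), 233--242.

\bibitem{HaN}
J. Harding and M. Navara,
Subalgebras of orthomodular lattices,
{\em Order} {\bf 28} (2011), 549--563.

\bibitem{LiZ}
X. Liu and L. Zheng,
Isometry groups of right invariant metrics in geometric quantum complexity,
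arXiv:2609.20987.

\bibitem{Nie}
M.A. Nielsen,
A geometric approach to quantum circuit lower bounds,
{\em Quantum Inf. Comput.} {\bf 6} (2006), 213--262.

\bibitem{NDGD}
M.A. Nielsen, M.R. Dowling, M. Gu, and A.C. Doherty,
Quantum computation as geometry,
{\em Science} {\bf 311} (2006), 1133--1135.

\bibitem{Pol}
J. Polchinski,
Weinberg's nonlinear quantum mechanics and the Einstein--Podolsky--Rosen paradox,
{\em Phys. Rev. Lett.} {\bf 66} (1991), 397--400.

\bibitem{Sem}
P. \v Semrl,
Orthogonality preserving transformations on the set of $n$-dimensional subspaces of a Hilbert space,
{\em Illinois J. Math.} {\bf 48} (2004), 567--573.

\bibitem{Uhl}
U. Uhlhorn,
Representation of symmetry transformations in quantum mechanics,
{\em Ark. Fysik} {\bf 23} (1963), 307--340.

\bibitem{Zan}
P. Zanardi,
Virtual quantum subsystems,
{\em Phys. Rev. Lett.} {\bf 87} (2001), 077901.

\end{thebibliography}
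\end{document}
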